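# Sharp remainder terms for the Madiman–Tetali inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add two remainder terms to the fractional inequalities of Madiman and Tetali, each optimal up to an absolute constant. For every submodular function on $n$ elements, the deficit controls every cut with a loss of order $\sqrt{\log n}$. This answers a question of Chekuri, Ueltzen and Vondrák. For entropy, the deficit controls the squared Hellinger distance to a product measure with no loss in the dimension. As a consequence, the factor $4n^2+64n$ in the Ellis–Friedgut–Kindler–Yehudayoff stability theorem for the uniform cover inequality can be replaced by an absolute constant.

## 1. Introduction

Let $n\ge2$. Logarithms are natural, and $c,C$ denote positive absolute constants that may change from line to line.

Let $f:2^{[n]}\to\mathbb R$ be submodular with $f(\emptyset)=0$, and write $f(s|t)=f(s\cup t)-f(t)$. Let $\gamma$ be a *fractional partition*: $\gamma_s\ge0$ and $\sum_{s\ni i}\gamma_s=1$ for all $i$. The main theorem of Madiman and Tetali [MT] is

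$$\sum_s\gamma_s f(s\mid s^c\setminus{>}s)\ \le\ f([n])\ \le\ \sum_s\gamma_s f(s\mid{<}s),\tag{1}$$

where ${<}s$ and ${>}s$ are the sets of indices below and above all of $s$. Its weak form, which contains the inequalities of Han and Shearer, says that

$$\mathrm{Gap}_U=\sum_s\gamma_sf(s)-f([n]),\qquad \mathrm{Gap}_L=f([n])-\sum_s\gamma_sf(s|s^c)$$

are nonnegative. Define the *separation* of $\gamma$ by

$$\sigma=\min_{i\ne j}\sigma_{ij},\qquad \sigma_{ij}=\sum_{s\ni i,\ s\not\ni j}\gamma_s=1-\sum_{s\supseteq\{i,j\}}\gamma_s .$$

We assume $\sigma>0$, since indices that are never separated can be merged.

Put $I_f(A)=f(A)+f(A^c)-f([n])$. For probability measures put $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $h^2(P,Q)\le D(P\|Q)$. Let $\operatorname{dist}(P)$ be the infimum of $h(P,Q)$ over product measures $Q$.

### The best previous results

* Ellis, Friedgut, Kindler and Yehudayoff [EFKY] (for entropy) and Jakhar, Kurri, Chillara and Prabhakaran [J1] (in general) proved $I_f(\{i\})\le\mathrm{Gap}/\sigma$. Summing over $i$ gives $I_f(A)\le n\,\mathrm{Gap}/(2\sigma)$ and $\operatorname{dist}(P)^2\le(n-1)\mathrm{Gap}/\sigma$.
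* For the family of all $r$-sets, $2\le r<n$, [J2] decomposes the upper deficit in (1) into conditional weak deficits. Equality holds for entropy exactly when $X_2,\dots,X_n$ are independent given $X_1$.
* Chekuri, Ueltzen and Vondrák [CUV] proved $I_f(A)\le\sum_kI_f(s_k)$ whenever the sets $s_k$ separate all pairs. Sampling from $\gamma$ then gives $I_f(A)\le C\log n\,(\mathrm{Gap}_U+\mathrm{Gap}_L)/\sigma$. They showed that pairwise independent random sets can miss the maximum of a submodular function by a factor of order $\sqrt{\log n}$, and asked whether this is the worst case.
* [EFKY] showed that a set $S\subset\mathbb Z^n$ that is $\varepsilon$-close to equality in the uniform cover inequality satisfies $|S\triangle B|\le(4n^2+64n)\,\varepsilon|S|/\sigma$ for some box $B$.

### New results

Let $\mathcal B(f)=\{x\in\mathbb R^n:\sum_{i\in s}x_i\le f(s)\ \forall s,\ \sum_ix_i=f([n])\}$ be the base polytope. Its Gaussian width is $W(f)=\mathbb E\max_{x\in\mathcal B(f)}\langle x,N\rangle$, where $N$ is a standard Gaussian vector.

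**Theorem A.** For every submodular $f$, every fractional partition and every $A\subseteq[n]$,
$$\min(\mathrm{Gap}_U,\mathrm{Gap}_L)\ \ge\ \frac{\sigma\,W(f)}{24\sqrt{\log n}}\ \ge\ \frac{\sigma\,I_f(A)}{43\sqrt{\log n}} .$$

**Theorem B.** There is an absolute constant $c_0>0$ with the following property. Let $X\sim P$, and let $f(s)$ be the discrete or differential entropy of $X_s$, assumed finite. Then for every $n$ and every fractional partition,
$$\min(\mathrm{Gap}_U,\mathrm{Gap}_L)\ \ge\ c_0\,\sigma\operatorname{dist}(P)^2 .$$

Both theorems give remainders in (1) itself.

**Corollary C.** Let $V\subseteq[n]$ with $|V|\ge2$. Let $0\le w_s\le\gamma_s$ be such that $\sum_{s\ni i}w_s$ is the same for all $i\in V$. Put $\sigma_V=\min_{i\ne j\in V}\sum_{s\ni i,s\not\ni j}w_s$.

(a) Suppose $V=\{k+1,\dots,n\}$, and $\min s\le k+1$ whenever $w_s>0$. Then
$$f([n])+\frac{\sigma_V\,W(f(\cdot\,|[k]))}{24\sqrt{\log n}}\le\sum_s\gamma_sf(s\mid{<}s).$$
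For entropy, the remainder may instead be taken to be $c_0\sigma_V\,\mathbb E\operatorname{dist}(P_{X_V|X_{[k]}})^2$.

(b) Suppose $V=[k]$, and $\max s\ge k$ whenever $w_s>0$. Then the lower bound in (1) improves by $\sigma_VW(f|_V)/(24\sqrt{\log n})$. For entropy, it alternatively improves by $c_0\sigma_V\operatorname{dist}(P_V)^2$.

The choice $w=0$ is (1). For the family of all $r$-sets, take $k=1$ and keep the sets containing $1$. Then $\sigma_V=\frac{(r-1)(n-r)}{(n-1)(n-2)}$, and the entropic remainder in (a) vanishes exactly on the extremizers found in [J2]. For other families, (1) can have more extremizers, and I do not claim a complete stability theorem for (1) in that generality.

**Corollary D.** Let $w_s\ge0$ satisfy $\sum_{s\ni i}w_s\ge1$ and $\sum_{s\ni i,s\not\ni j}w_s\ge\sigma$ for all $i\ne j$, where $0<\sigma\le1$. Let $S\subset\mathbb Z^n$ be finite and nonempty, with coordinate projections $\pi_sS$. If $|S|\ge(1-\varepsilon)\prod_s|\pi_sS|^{w_s}$, then some box $B=B_1\times\dots\times B_n$ satisfies
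$$|S\triangle B|\le C\,\varepsilon\,|S|/\sigma .$$

For the Loomis–Whitney inequality, this lowers the stability constant from $O(n^3)$ to the optimal $O(n)$.

**The question of [CUV].** Let $g\ge0$ be submodular, and let $R$ be a pairwise independent random set with marginals $1/2$. Apply Theorem A to $f=g-g(\emptyset)$ and $\gamma_s=2\Pr(R=s)$. Here $\sigma=1/2$ and $\mathrm{Gap}_U=2\mathbb Eg(R)-g(\emptyset)-g([n])$. We obtain $\max g\le172\sqrt{\log n}\;\mathbb Eg(R)$, which matches their lower bound.

**Sharpness.**

* For infinitely many $n$, [CUV] show that the rank function $f$ of a Reed–Muller code satisfies $I_f(s)\le C\max_AI_f(A)/\sqrt{\log n}$ on a complement-closed, pairwise independent family. So $\sqrt{\log n}$ is optimal in Theorem A. This $f$ is a multiple of an entropy function, so Theorem B has no analogue with mutual information or relative entropy in place of $h^2$.
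* Fix any $\gamma$, and $i,j$ with $\sigma_{ij}=\sigma$. Let $X_i,X_j$ be uniform signs with correlation $\varepsilon$, and let the other variables be constant. Both gaps equal $\sigma I(X_i;X_j)\le\sigma\varepsilon^2$, while $\operatorname{dist}(P)\ge c\varepsilon$. So Theorem B is optimal for *every* $\gamma$.
* In the same two coordinates, let $S$ be a square with one corner point removed. It is not a box, and it satisfies the hypothesis of Corollary D with $w=\gamma$ and $\varepsilon=\sigma/|S|$.

**Sources of ideas.** Section 2 uses a Slepian-type argument with gamma variables. Gaussian comparison for submodular functions is also used in [AUV]. The decomposition in Section 3 is in the spirit of Austin's decrement argument [Au]. The decrease of the deficit under single-coordinate observations is familiar from secret-key theory [CN], and gradual conditioning is used as in [RT, El]. The product test of Harrow and Montanaro [HM] is an earlier dimension-free result in a similar spirit, for a uniformly random bipartition.

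**A reduction.** Let $|\gamma|=\sum_s\gamma_s\ge1+\sigma$. As in [MT], $\bar\gamma_{s^c}=\gamma_s/(|\gamma|-1)$ is a fractional partition. Its separation is $\sigma/(|\gamma|-1)$ and its upper gap is $\mathrm{Gap}_L/(|\gamma|-1)$. So it suffices to prove Theorems A and B for the upper gap. From now on,
$$G=\mathrm{Gap}_U/\sigma .$$

## 2. Proof of Theorem A

Subtracting a modular function changes none of $G,W,I_f$, so assume $f([n])=0$. The support function of $\mathcal B(f)$ is the Lovász extension [Lo],
$$\hat f(z)=\int_{\mathbb R}f(\{i:z_i>t\})\,dt .$$
It is sublinear, submodular on $\mathbb R^n$, and invariant under adding multiples of $\mathbf 1$.

Put $a=18\log n$, $r=\sqrt{a/2}$ and $\Psi(z)=\mathbb E\hat f(z+rN)$. Then $\Psi$ is smooth and $\nabla\Psi\in\mathcal B(f)$. The numbers $c_{ij}=-\partial_i\partial_j\Psi$, $i\ne j$, are nonnegative, and the rows of the Hessian sum to zero.

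Let $\varrho=\Psi-\hat f$, so that $0\le\varrho\le rW$. Gaussian integration by parts and convexity give
$$r^2\sum_{i\ne j}c_{ij}(z)=r^2\sum_i\partial_i^2\Psi(z)=\mathbb E\langle rN,\nabla\hat f(z+rN)\rangle\ge\varrho(z).\tag2$$

Let $u_s$ be independent gamma variables with shapes $a\gamma_s/\sigma$ and scale $1$. Put $Z=\sum_su_s\mathbf 1_s$. Sublinearity gives $\mathbb E\hat f(Z)\le aG$. Since $\mathbb EZ$ is a multiple of $\mathbf 1$, Jensen's inequality gives $\mathbb E\Psi(Z)\ge\Psi(0)=rW$. Thus $\mathbb E\varrho(Z)\ge rW-aG$.

A gamma variable satisfies $\mathbb E[(u-\mathbb Eu)F(u)]=\mathbb E[uF'(u)]$. With $u_{ij}=\sum_{s\ni i,s\not\ni j}u_s$, this yields
$$\mathbb E\sum_{i\ne j}u_{ij}\,c_{ij}(Z)=\mathbb E\langle Z-\mathbb EZ,\nabla\Psi(Z)\rangle\le\mathbb E\hat f(Z)\le aG .$$

Each $u_{ij}$ is a gamma variable with shape at least $a$. Hence $\Pr(u_{ij}<a/2)\le e^{a/2}2^{-a}\le n^{-3}$. So the event $\mathcal E$ that all $u_{ij}\ge a/2=r^2$ has probability at least $1/2$. By (2),
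$$aG\ge\mathbb E[1_{\mathcal E}\varrho(Z)]\ge rW-aG-rW/2 .$$
Therefore $W\le4aG/r=24\sqrt{\log n}\,G$.

For the second inequality, let $R_p$ contain each index independently with probability $p$. Since $f(\emptyset)=f([n])=0$, the sampling lemma of [FMV] gives $\mathbb Ef(R_p)\ge p(1-p)(f(A)+f(A^c))$. With $p(t)=\Pr(N_1>t)$,
$$W=\int\mathbb Ef(R_{p(t)})\,dt\ge I_f(A)\int p(t)(1-p(t))\,dt=\frac{I_f(A)}{\sqrt\pi}.$$
Finally, $24\sqrt\pi<43$. ∎

## 3. Observations and clean measures

The proof of Theorem B has three parts. We first split $P$ into "clean" measures, at a cost paid for by $G$. We then show that sums of single-coordinate functions concentrate under clean measures. Finally, we reveal $X$ slowly, cleaning after each step, and show that the marginals of the unrevealed coordinates hardly move.

Until the end of Section 5, $X$ takes values in a finite product $\prod_j\Omega_j$. We write $G(P)$ for the normalized gap and $P_s$ for marginals.

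A *splitting* of $P$ is a random probability measure $\nu$, with finitely many values, such that $\mathbb E\nu=P$. Equivalently, $\nu$ is the posterior after a noisy observation of $X$. Since $H(P_s)-\mathbb EH(\nu_s)=\mathbb ED(\nu_s\|P_s)$,
$$G(P)-\mathbb EG(\nu)=\frac1\sigma\,\mathbb E\Big[\sum_s\gamma_sD(\nu_s\|P_s)-D(\nu\|P)\Big].\tag3$$
If the observation depends only on $X_i$, then $D(\nu_s\|P_s)=D(\nu\|P)$ for $s\ni i$. In that case
$$G(P)-\mathbb EG(\nu)=\mathbb ED_i(\nu\|P),\qquad D_i(\nu\|P):=\sum_{s\not\ni i}\frac{\gamma_s}\sigma D(\nu_s\|P_s).\tag4$$

Call $P$ **clean** if, for all probability measures $\nu$,
$$\sum_s\gamma_sD(\nu_s\|P_s)\le(1+\sigma/20)\,D(\nu\|P).$$

**Lemma 1.** Every $P$ has a splitting into clean measures with $\mathbb ED(\nu\|P)\le20\,(G(P)-\mathbb EG(\nu))$.

*Proof.* Minimize $\mathbb E[G(\nu)-H(\nu)/20]$ over splittings. The minimum exists by compactness and Carathéodory's theorem. Comparison with the trivial splitting gives the inequality.

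By minimality, no value $\nu$ can be split further with profit. Given $\nu'\ll\nu$, split $\nu$ into $\nu'$ with probability $\epsilon$ and $(\nu-\epsilon\nu')/(1-\epsilon)$ otherwise. The second part has divergence $O(\epsilon^2)$ from $\nu$. Apply (3) and let $\epsilon\to0$ to see that $\nu$ is clean. ∎

For functions $u_j:\Omega_j\to\mathbb R$ we always write
$$U(x)=\sum_ju_j(x_j),\qquad\Lambda_u(x)=\sum_ju_j(x_j)^2 .$$

**Lemma 2.** Let $F=\max(-1,\min(U,1))$. Under every $P$,
$$\operatorname{Var}F\le4\sum_j\operatorname{Var}u_j+8G(P).$$

*Proof.* Fix $u$, and let $P$ minimize the right side minus the left side. Let $J=\{j:\operatorname{Var}u_j>0\}$, which we may assume is nonempty. For $j\in J$, let $\xi_j$ be $u_j$ normalized to have mean $0$ and variance $1$. Let $\lambda\ge1$ be the top eigenvalue of the Gram matrix of the $\xi_j$. Since $\operatorname{Var}F\le\operatorname{Var}U\le\lambda\sum_j\operatorname{Var}u_j$, it suffices to show that $\lambda\le4$.

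Split $P$ into $(1\pm\epsilon\xi_j)P$. Use minimality, (4) and the concavity of variance, and expand to order $\epsilon^2$. Summing over $j$ gives
$$4\Pi\le\sum_j\operatorname{Cov}(F,\xi_j)^2\le\lambda,\qquad\Pi:=\sum_s\frac{\gamma_s}\sigma\sum_{j\in J\setminus s}\big\|\mathbb E[\xi_j|X_s]\big\|_2^2 .$$

Let $S$ be the positive semidefinite square root of the Gram matrix, and identify the $\xi_j$ isometrically with its columns. Fix $s$, replace it by $s\cap J$, and let $t=J\setminus s$. Choose $Y$ with $S_{st}=S_{ss}Y$. The matrix $S_{\cdot t}-S_{\cdot s}Y$ vanishes on the rows in $s$. On the rows in $t$ it is a Schur complement, lying between $0$ and $S_{tt}$. Hence the squared distances of the $\xi_j$, $j\in t$, from $\operatorname{span}(\xi_i:i\in s)$ sum to at most $\|S_{tt}\|_{HS}^2$.

The squared norms of these $\xi_j$ sum to $\|S_{tt}\|_{HS}^2+\|S_{st}\|_{HS}^2$. So the inner sum in $\Pi$ is at least $\|S_{st}\|_{HS}^2$. As $S_{jj}\le1$,
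$$\Pi\ge\sum_{i\ne j}S_{ij}^2\ge\|S-\operatorname{diag}S\|_{op}^2\ge(\sqrt\lambda-1)^2 .$$
Thus $2(\sqrt\lambda-1)\le\sqrt\lambda$, which gives $\lambda\le4$. ∎

## 4. Concentration for clean measures

Let $P$ be clean. Applying the definition to $(d\nu_B/dP_B)P$ shows that for every $B\subseteq[n]$,
$$\sum_s\gamma_sD(\nu_{s\cap B}\|P_{s\cap B})\le(1+\sigma/20)D(\nu_B\|P_B).$$
Iterate this $m=\lceil12/\sigma\rceil$ times. Put $\beta_B=\sum_{s_1\cap\dots\cap s_m=B}\gamma_{s_1}\cdots\gamma_{s_m}$, which is a fractional partition. Since $e^{13/20}<2$, we get $\sum_B\beta_BD(\nu_B\|P_B)\le2D(\nu\|P)$.

The Gibbs variational principle turns this into a Brascamp–Lieb inequality, as in [CC]. For functions $F_B$ of $X_B$,
$$\log\mathbb E\exp\Big(\tfrac12\sum_B\beta_BF_B\Big)\le\tfrac12\sum_B\beta_B\log\mathbb Ee^{F_B}.\tag5$$
For $i\ne j$ we have $\sum_{B\ni i,j}\beta_B\le(1-\sigma)^m\le8^{-4}$. Hence, for numbers $b_j\ge0$,
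$$\sum_B\beta_B\Big(\sum_{j\in B}b_j\Big)^2\le8^{-4}\Big(\sum_jb_j\Big)^2+\sum_jb_j^2.\tag6$$

Let $\mu$ be the least number $\ge1$ such that $\operatorname{Var}U\le\mu\sum_j\operatorname{Var}u_j$ for all $u$. By duality, $\sum_j\operatorname{Var}\mathbb E[F|X_j]\le\mu\operatorname{Var}F$ for all $F$.

Write $Z=U-\mathbb EU$, $\Lambda=\Lambda_u$ and $v=\mathbb E\Lambda$. A subscript $B$ restricts these sums to $j\in B$.

**Lemma 3.** If $P$ is clean and $0\le a\le c/\sqrt\mu$, then for all $u$,
$$\log\mathbb E\exp(aZ-\Lambda^2)\le v+v^2.\tag7$$

*Proof.* The values $a\ge0$ for which (7) holds for all $u$ form an interval. It contains a positive number by Hoeffding's lemma, since $|Z|\le C_P\sqrt v$ on a finite space. So it suffices to show that if (7) holds for some $a\le c/\sqrt\mu$, then it holds for $2a$.

Write $u=u'+u''$, where $u_j'=u_j1_{|u_j|\le1/64}$. Apply (5) to $F_B=8aZ_B'-8^4(\Lambda_B')^2$, and bound its right side by (7) for $8u'$ restricted to $B$. Using (6) on both sides gives
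$$\log\mathbb E\exp\big(4aZ'-\tfrac12(\Lambda^2+\Lambda)\big)\le\tfrac12(65v+v^2).$$
Also $|Z''|\le64(\Lambda+v)$. So, for $a\le1/512$,
$$\log\mathbb Ee^{F_1}\le33v+v^2/2,\qquad F_1:=4aZ-\Lambda-\Lambda^2/2 .$$

Let $F=2aZ-\Lambda^2$, and note that $2F\le F_1+1$. If $v\ge25$, Cauchy–Schwarz gives $\log\mathbb Ee^F\le\frac12(1+33v+v^2/2)\le v+v^2$.

Now let $v\le25$. Then $\mathbb Ee^{F_1}\le1+Cv$. From $e^{-\Lambda-\Lambda^2/2}\ge1-\Lambda$ and $\min(x,1)\ge x-x^2$ we get
$$e^{\min(F_1,1)}\ge1+4aZ-16a^2Z^2-e\Lambda .$$
Since $\mathbb EZ^2\le\mu v$, it follows that $\mathbb E(e^{F_1}-e)_+\le Cv$.

Let $L\ge2$. Considering the cases $F\le L$ and $F>L$ separately gives
$$e^F\le1+2aZ+e^L(2aZ)^2+2e^{1-L}(e^{F_1}-e)_+ .$$
Thus $\mathbb Ee^F\le1+(4e^La^2\mu+Ce^{-L})v$. This is at most $1+v$ if we first take $L$ large and then $c$ small. ∎

**Lemma 4.** There are absolute constants $g_0,K>0$ such that every clean $P$ with $G(P)\le g_0$ has $\mu\le K$.

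*Proof.* *Nonnegative sums.* Let $N=\sum_jb_j(X_j)$ with $0\le b_j\le1$. We claim that
$$\Pr(N\ge40)\le2(\mathbb EN)^{10}.\tag8$$
We may assume $0<\mathbb EN<1$. At a point where $N\ge40$, scale the summands down to have sum $40$. Then (6) and $\min(x,1)\ge x-x^2/4$ show that $\sum_B\beta_B\min(N_B,1)\ge20$. Take $F_B=\min(N_B,1)\log(1/\mathbb EN)$ in (5). The right side is at most $1/2$, and Markov's inequality gives (8).

*A Rosenthal-type bound.* Let $v=1$, $M=\max_j|u_j(X_j)|$ and $t\ge1$. Now write $u=u'+u''$ with $u_j'=u_j1_{|u_j|\le t^{1/4}}$. By (8), outside an event of probability $4t^{-5}$, fewer than $40$ of the $u_j''(X_j)$ are nonzero and $\Lambda'<40\sqrt t$. In that case $|Z''|\le40M+1$.

Lemma 3 for $\pm t^{-1/4}u'$, with $a=c/\sqrt\mu$, gives $\Pr(|Z'|>t/a,\ \Lambda'<40\sqrt t)\le Ce^{-t^{3/4}}$. Hence $\Pr(|Z|>40M+C\sqrt\mu\,t)\le Ct^{-5}$, and so
$$\mathbb EZ^4\le C\mu^2+C\sum_j\mathbb Eu_j^4.\tag9$$

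*The extremal sum.* Suppose $\mu>1$. Choose centered $u_j$ with $v=1$ and $\mathbb EZ^2=\mu$, and put $\zeta=Z/\sqrt\mu$. The eigenvalue equation is $g_j:=\mathbb E[\zeta|X_j]=\sqrt\mu\,u_j$. By Jensen's inequality,
$$\mathbb Eg_j^4\le\mathbb E\big[g_j^2\,\mathbb E[\zeta^2|X_j]\big]\le\mathbb Eg_j^2+\tfrac12\mathbb Eg_j^4+\tfrac12\operatorname{Var}\mathbb E[\zeta^2|X_j].$$
Summing gives $\sum_j\mathbb Eg_j^4\le2\mu+\mu\mathbb E\zeta^4\le3\mu\mathbb E\zeta^4$. So (9) becomes $\mathbb E\zeta^4\le C+C\mu^{-3}\mathbb E\zeta^4$.

Thus either $\mu\le C$, and we are done, or $\mathbb E\zeta^4\le C$. In the second case there is an absolute $L$ such that $\zeta$, clipped to $[-L,L]$, has variance at least $1/4$. Lemma 2 for $u/(L\sqrt\mu)$ gives $1/4\le4/\mu+8L^2G(P)$. Take $g_0=1/(64L^2)$. ∎

Call $P$ **good** if it is clean and $G(P)\le g_0$. We use the following consequence of Cauchy–Schwarz, valid for any constant $b$:
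$$|\mathbb E_\nu U-\mathbb E_{\nu'}U|\le h(\nu,\nu')\big(\|U-b\|_{L^2(\nu)}+\|U-b\|_{L^2(\nu')}\big).\tag{10}$$

**Lemma 5.** Let $P$ be good and $v=\mathbb E_P\Lambda_u$. Let $P'$ and $\nu$ be probability measures with $P'\le4P$.

(a) If $\nu\le4P$, then $|\mathbb E_\nu U-\mathbb E_{P'}U|\le C\sqrt{v\,D(\nu\|P')}$.

(b) If all $|u_j|\le2$, $v\le4$ and $0<t\le1$, then
$$|\mathbb E_\nu U-\mathbb E_{P'}U|\le C\big(t^{-1}D(\nu\|P')+tv+t\,\mathbb E_\nu\Lambda_u^2\big).$$

If $u_i=0$, both statements hold with $D_i$ in place of $D$.

*Proof.* Part (a) follows from Lemma 4 and (10) with $b=\mathbb E_PU$.

For (b), let $\tilde\nu=P+(\nu-P')/4$. This is a probability measure, and $D(\tilde\nu\|P)\le D(\nu\|P')/4$ by joint convexity. Apply the Gibbs principle to (7) for $\pm tu$, with $a=c/\sqrt K$:
$$\tfrac{at}4|\mathbb E_\nu U-\mathbb E_{P'}U|\le D(\tilde\nu\|P)+t^4\mathbb E_{\tilde\nu}\Lambda_u^2+t^2v+t^4v^2 .$$
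Now use $\tilde\nu\le P+\nu$ and $\mathbb E_P\Lambda_u^2\le v^2+4Kv$.

If $u$ is supported on $s$, the same proofs give $D(\nu_s\|P_s')$ in place of $D(\nu\|P')$. Suppose $u_i=0$. For $s\not\ni i$, put $u_j^s=(\sigma/\sigma_{ij})u_j$ for $j\in s$, and $u_j^s=0$ otherwise. Then
$$\sum_{s\not\ni i}\frac{\gamma_s}\sigma U^s=U,\qquad\sum_{s\not\ni i}\frac{\gamma_s}\sigma\Lambda_{u^s}\le\Lambda_u,\qquad\sum_{s\not\ni i}\frac{\gamma_s}\sigma\Lambda_{u^s}^2\le\Lambda_u^2 .$$
Sum the bounds for the $u^s$ with weights $\gamma_s/\sigma$, using Cauchy–Schwarz in case (a). ∎

## 5. Proof of Theorem B

By Lemma 1, there is a clean $P_0$ with $G(P_0)+D(P_0\|P)/20\le G(P)$. Let $\delta=G(P_0)$, and let $Q$ be the product of the marginals of $P_0$. By the triangle inequality, it suffices to prove
$$h^2(P_0,Q)\le C\delta.\tag{11}$$
Since $h^2\le2$, we may assume that $P_0$ is good.

Let $X\sim P_0$. A *letter* is a pair $e=(j,a)$ with $q(e):=P_0(X_j=a)>0$. We identify functions of letters with families $(u_j)$.

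### The observation process

Fix an integer $R$ and $\eta\in(0,1/2]$. The constants below depend on neither.

For each letter $(j,a)$, prepare $R$ *questions*. Each answer is a bit that equals $1$ with probability $2/3$ if $X_j=a$, and with probability $1/3$ otherwise. The answers are independent given $X$. Number the questions $0,\dots,T-1$ in increasing order of $j$, and let $i(k)$ be the coordinate of question $k$.

At the start of round $k$ we have a history $\mathcal F_k$, a good posterior $P_k$, and numbers $y_k(e)\in[-1,2]$, with $y_0=0$. Put
$$p_k(j,a)=P_k(X_j=a),\qquad y_k^*(e)=\max_{l\le k}|y_l(e)|,$$
$$\Lambda_k(x)=\sum_jy_k^*(j,x_j)^2,\qquad\Gamma_k=\Lambda_k-\Lambda_{k-1},$$
where $y_{-1}^*=0$. A letter $e=(j,a)$ is *active* if $j>i(k)$ and $y_k^*(e)<1$.

If $\mathbb E_{P_k}\Lambda_k>1$, we **halt**. Otherwise round $k$ is *played* as follows, with fresh randomness for the flags and the cleaning.

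1. **Flags.** For $j=1,\dots,n$ in turn, a flag is raised with probability $1-\exp(-\eta[y_k^*(j,X_j)^2-y_{k-1}^*(j,X_j)^2])$. At the first flag, **abort**. If there is no flag, call the posterior $P_k'$.
2. **Question.** Observe the answer to question $k$. Call the posterior $P_k''$.
3. **Cleaning.** Make the observation that splits $P_k''$ as in Lemma 1, obtaining a posterior $\nu$. If $D(\nu\|P_k'')>1/4$ or $G(\nu)>g_0$, **abort**.
4. **Update.** Put $P_{k+1}=\nu$. For active $e$, put $y_{k+1}(e)=\min(p_{k+1}(e)/q(e),3)-1$. For the other letters, put $y_{k+1}(e)=y_k(e)$.

The purpose of the flags is to control the term $\mathbb E_\nu\Lambda_u^2$ in Lemma 5(b).

Let $\tau\le T$ be the last index for which $P_\tau$ is defined. The main task is to prove
$$\mathcal A:=\mathbb E\big[\Lambda_\tau(X)+\mathbb E_Q\Lambda_\tau\big]\le C\delta.\tag{12}$$

### Step 0: costs and stopping probabilities

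Charge $D_j(\text{new}\|\text{old})$ for each flag trial or question on coordinate $j$, and $D(\text{new}\|\text{old})$ for each cleaning. Let $\omega_k$ be the total charge in round $k$. By (4) and Lemma 1,
$$\tfrac1{20}\,\mathbb E\sum_k\omega_k+\mathbb E\,G(\text{final posterior})\le\delta .$$
In particular, an abort during cleaning has probability at most $C\delta$.

Let $m_k$ be the probability of a flag in round $k$, given $\mathcal F_k$. In a played round, $m_k\le\eta\,\mathbb E_{P_k}\Gamma_k\le1/2$. So all posteriors before a flag is raised, including $P_k'$, are at most $2P_k$. Also $D(P_k'\|P_k)\le2m_k$ and $P_k''\le4P_k$.

Since $\mathbb E\sum_{k\le\tau}\mathbb E_{P_k}\Gamma_k=\mathbb E\Lambda_\tau(X)\le\mathcal A$, we have
$$\mathbb E\sum_km_k\le\eta\mathcal A,\qquad\Pr(\text{abort})\le\eta\mathcal A+C\delta,\qquad\Pr(\text{halt})\le\mathcal A.\tag{13}$$

### Step 1: movement in a completed round

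For $k<\tau$ and active $e$, let
$$\Delta_k(e)=\frac{(p_{k+1}(e)-p_k(e))^2}{p_{k+1}(e)+p_k(e)},\qquad\Delta_k=\sum_{e\text{ active}}\Delta_k(e).$$
Take $u=(p_{k+1}-p_k)/(p_{k+1}+p_k)$ on active letters and $u=0$ elsewhere. Then $u_{i(k)}=0$ and
$$\mathbb E_{P_{k+1}}U-\mathbb E_{P_k}U=\Delta_k=\mathbb E_{P_k}\Lambda_u+\mathbb E_{P_{k+1}}\Lambda_u .$$

By Lemma 5(a), the mean of $U$ changes by at most $C\sqrt{m_k\Delta_k}$ from $P_k$ to $P_k'$. By its $D_{i(k)}$ version, the mean changes by at most $C\sqrt{\omega_k\Delta_k}$ from $P_k'$ to $P_k''$.

For the last change, $U$ has variance at most $C\Delta_k$ under both $P_k''$ and $P_{k+1}$, because $P_k$ and $P_{k+1}$ are good. Also $h(P_k'',P_{k+1})\le\min(1/2,\sqrt{\omega_k})$. So (10), with $b=\mathbb E_{P_k''}U$, bounds this change by $C\sqrt{\omega_k\Delta_k}$.

Hence $\Delta_k\le C(m_k+\omega_k)$, and
$$\mathbb E\sum_{k<\tau}\Delta_k\le C(\delta+\eta\mathcal A).\tag{14}$$

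### Step 2: a pathwise maximal inequality

We use a pathwise form of Doob's inequality (compare [AB]). For each letter let
$$\psi_k=(y_k^*-|y_k|)^2+y_k^2\ge(y_k^*)^2/2 .$$
Let $u^{(k)}=4y_k-2y_k^*\operatorname{sgn}y_k$ on active letters and $u^{(k)}=0$ elsewhere. Let $U_k$ be the corresponding sum. Then $|u^{(k)}|\le2$ and $\Lambda_{u^{(k)}}\le4\Lambda_k$.

We have $(y_{k+1}^*)^2-2y_{k+1}^*|y_{k+1}|\le(y_k^*)^2-2y_k^*|y_{k+1}|$. Together with the convexity of $|y|$, this gives
$$\psi_{k+1}-\psi_k\le u^{(k)}(y_{k+1}-y_k)+2(y_{k+1}-y_k)^2 .$$

An active letter has been active in all earlier rounds, so $p_k=q(1+y_k)<2q$. There are two cases.

* If $p_{k+1}\le3q$, then $q(y_{k+1}-y_k)=p_{k+1}-p_k$ and $q(y_{k+1}-y_k)^2\le5\Delta_k(e)$.
* If $p_{k+1}>3q$, then $q,p_k,p_{k+1}\le15\Delta_k(e)$.

Summing over letters gives
$$\sum_eq(e)(\psi_{k+1}(e)-\psi_k(e))\le\mathbb E_{P_{k+1}}U_k-\mathbb E_{P_k}U_k+C\Delta_k,$$
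$$\mathbb E_{P_{k+1}}\Gamma_{k+1}\le3\,\mathbb E_Q\Gamma_{k+1}+C\Delta_k .$$

The posterior at the end of a played round, aborted or not, has conditional mean $P_k$. Let $\nu^*$ be the posterior at the moment of an abort. Summing over $k<\tau$ and using (14), we obtain
$$\mathcal A\le C\,\mathbb E\big[1_{\rm abort}\,|\mathbb E_{\nu^*}U_\tau-\mathbb E_{P_\tau}U_\tau|\big]+C(\delta+\eta\mathcal A).\tag{15}$$

### Step 3: the aborted round

Let $P'$ be the posterior just before the observation that causes the abort. Then $P'\le4P_\tau$, so $|\mathbb E_{P'}U_\tau-\mathbb E_{P_\tau}U_\tau|\le C$ by Lemma 4.

If that observation is a cleaning, apply Lemma 5(b). If it is a flag at $j$, first discard the $j$th summand of $U_\tau$, which is bounded by $2$, and then apply the $D_j$ version. In both cases, for any $t\in(0,1]$,
$$|\mathbb E_{\nu^*}U_\tau-\mathbb E_{P_\tau}U_\tau|\le C\big(1+\omega_\tau/t+t\,\mathbb E_{\nu^*}\Lambda_\tau^2\big).\tag{16}$$

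We claim that
$$\mathbb E\big[1_{\rm abort}\Lambda_\tau(X)^2\big]\le C\mathcal A/\eta.\tag{17}$$
Use $\Lambda_\tau^2\le2\Gamma_\tau^2+2\Lambda_{\tau-1}^2$. In a played round, $\mathbb E_{P_k}\Gamma_k\le1$ and the summands of $\Gamma_k$ lie in $[0,4]$. Lemma 4 therefore gives $\mathbb E_{P_k}\Gamma_k^2\le(1+4K)\mathbb E_{P_k}\Gamma_k$. Summing over played rounds, $\mathbb E[1_{\rm abort}\Gamma_\tau(X)^2]\le C\mathcal A$.

For the other term, $xe^{-\eta x}\le(1-e^{-\eta x})/\eta$ gives
$$\mathbb E\big[\Gamma_l(X)1_{\tau>l}\mid\mathcal F_l,X\big]\le\eta^{-1}\Pr(\text{flag in round }l\mid\mathcal F_l,X).$$
At most one flag is ever raised. Therefore
$$\mathbb E\Lambda_{\tau-1}(X)^2\le2\,\mathbb E\sum_{k\le\tau}\Gamma_k(X)\sum_{l\ge k}\Gamma_l(X)1_{\tau>l}\le2\mathcal A/\eta .$$
This proves (17).

Combining (13) and (15)–(17) gives
$$\mathcal A\le C\big(\delta/t+\eta\mathcal A+(t/\eta)\mathcal A\big).$$
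The number $\mathcal A$ is finite. Choosing first $\eta$ and then $t$ to be small absolute constants proves (12). By (13), we also get $\Pr(\tau<T)\le C\delta$.

### Step 4: from marginals to the joint law

Let $\mathrm{LC}(p,q)=\sum(p-q)^2/(p+q)$ be the Le Cam divergence. It is convex, decreases under channels, and dominates $h^2$. We need a chain rule of the kind proved by Jayram [Ja]. If $Y$ has a positive law and the $\theta_j$ are positive probability vectors, then
$$\mathrm{LC}\big(\mathcal L(Y),\textstyle\bigotimes_j\theta_j\big)\le4\sum_j\mathbb E\,\mathrm{LC}\big(\mathcal L(Y_j|Y_{<j}),\theta_j\big).\tag{18}$$

To prove this, let $\varphi(x)=(1-x)^2/(1+x)$. The left side is $\mathbb E\varphi(L_n)$, where $L_j=\prod_{i\le j}\theta_i(Y_i)/\Pr(Y_i|Y_{<i})$ is a martingale. Telescope, using
$$\varphi(xz)-\varphi(x)-\varphi'(x)x(z-1)=\frac{4x^2(z-1)^2}{(1+x)^2(1+xz)}\le4\varphi(z).$$

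Now let $Y_j$ be the vector of all answers about coordinate $j$, whether read or not, and let $\theta_j$ be its law. Let $k_j$ be the first round concerning $j$. Put $\tilde Y_j=Y_j$ if $\tau\ge k_j$, and otherwise let $\tilde Y_j$ be a fresh sample from $\theta_j$.

On $\{\tau\ge k_j\}$, each letter $e=(j,a)$ either has been updated in every earlier round or has $y_{k_j}^*(e)\ge1$. In both cases $|p_{k_j}-q|/(p_{k_j}+q)\le y_{k_j}^*$ at $e$. By data processing,
$$\mathrm{LC}\big(\mathcal L(Y_j|\mathcal F_{k_j}),\theta_j\big)\le\sum_a\big(p_{k_j}(j,a)+q(j,a)\big)\,y_{k_j}^*(j,a)^2$$
on this event. The expectations of the right sides over these events sum to at most $\mathcal A$.

On $\{\tau\ge k_j\}$, the history $\mathcal F_{k_j}$ determines $\tilde Y_{<j}$. So convexity and (18) give $h^2(\mathcal L(\tilde Y),\bigotimes\theta_j)\le4\mathcal A$. Since $\tilde Y=Y$ unless $\tau<T$,
$$h^2\big(\mathcal L(Y),\textstyle\bigotimes_j\theta_j\big)\le C\delta .$$
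As $R\to\infty$, each $X_j$ can be decoded from $Y_j$ with error probability tending to zero. Data processing now gives (11). This proves Theorem B for finite alphabets.

### Countable alphabets and densities

Let $Q$ be the product of the marginals of $P$. Then $\mathrm{Gap}_U=D(P\|Q)-\sum_s\gamma_sD(P_s\|Q_s)$, and all terms are finite.

Quantize each coordinate by increasing finite partitions that generate its $\sigma$-field. Each divergence converges, so the gaps converge. The quantized likelihood ratios $\phi_m$ converge to $dP/dQ$ in $L^1(Q)$, so $h(\phi_mQ,P)\to0$.

Finally, $\phi_mQ$ is the image of the quantized law under a product channel, and product channels do not increase $\operatorname{dist}$. The finite case therefore passes to the limit. ∎

## 6. Proofs of the corollaries

**Proof of Corollary C.** Let $d$ be the common value of $\sum_{s\ni i}w_s$ on $V$. By (1), we may assume $\sigma_V>0$. The weights $w_s/d$ on the sets $s\cap V$ form a fractional partition of $V$ with separation $\sigma_V/d$.

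(a) By the chain rule, the upper deficit in (1) equals
$$\sum_s\gamma_s\sum_{j\in s}\Big[f\big(j\mid{<}s\cup(s\cap[j-1])\big)-f(j\mid[j-1])\Big].$$
Every bracket is nonnegative. Replace $\gamma$ by $w$, discard the terms with $j\le k$, and enlarge ${<}s$ to $[k]$. None of these operations increases the sum. The result is $\sum_sw_sf(s\cap V|[k])-d\,f(V|[k])$. Apply Theorem A to $f(\cdot|[k])$, or Theorem B to each conditional law.

(b) The lower deficit equals
$$\sum_s\gamma_s\sum_{j\in s}\Big[f(j\mid[j-1])-f\big(j\mid(s^c\setminus{>}s)\cup(s\cap[j-1])\big)\Big].$$
Replace $\gamma$ by $w$, discard the terms with $j>k$, and shrink $s^c\setminus{>}s$ to $V\setminus s$. This gives the lower bound $d\,f(V)-\sum_sw_sf(s\cap V|V\setminus s)$. Apply the theorems for $\mathrm{Gap}_L$ on $V$. ∎

**Proof of Corollary D.** We may assume that $\varepsilon/\sigma$ is below a small absolute constant, since otherwise a single point of $S$ serves as $B$.

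*Reduction to a fractional partition.* Let $d_i=\sum_{s\ni i}w_s$ and $\sigma_0=\min(\sigma,1/2)$. Replace each $s$ by the random subset that keeps each $i$ independently with probability $1/d_i$, and average the weights. This gives a fractional partition $\gamma$. With $d=\min(d_i,d_j)\ge1$,
$$\sum_{s\ni i,j}\gamma_s\le(d-\sigma_0)/d^2\le1-\sigma_0 .$$
So $\gamma$ has separation at least $\sigma/2$.

For $P$ uniform on $S$, we have $\mathrm{Gap}_U\le\sum_sw_s\log|\pi_sS|-\log|S|\le2\varepsilon$. Theorem B gives a finitely supported $Q=\bigotimes q_i$ with $h^2(P,Q)\le\delta:=C\varepsilon/\sigma$.

*Rounding $Q$ to a box.* Let $\ell(x)=\log(|S|Q(x))$. The quantity $(\sqrt Q-\sqrt P)^2$ equals $Q(1-e^{-\ell/2})^2$ on $S\cap\operatorname{supp}Q$, and equals $Q$ off $S$. Hence $\mathbb E_Q\min(1,\ell^2)\le C\delta$.

Let $\chi_i$ be the characteristic function of $\log q_i(x_i)$ under $Q$. For $t\in[0,1]$ we get $\prod_i|\chi_i(t)|\ge1-C\delta$, and so $\sum_i(1-|\chi_i(t)|^2)\le C\delta$. Integrate over $t$ and use $1-\frac{\sin z}z\ge c\min(1,z^2)$. For independent $x,x'\sim Q$, this gives
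$$\sum_i\mathbb E\min\Big(1,\log^2\frac{q_i(x_i)}{q_i(x_i')}\Big)\le C\delta .$$

Fix a value of $x'$ for which this bound holds, and put $B_i=\{a:|\log(q_i(a)/q_i(x_i'))|\le1\}$. Then
$$\sum_i\big\|\sqrt{q_i}-\sqrt{q_i(x_i')}\,1_{B_i}\big\|_2^2\le C\delta .$$
Normalizing the second vector in each term at most doubles the distance. Since $h^2$ is subadditive over products, $h^2(Q,\mathrm{Unif}(B))\le C\delta$.

By the triangle inequality, $|S\cap B|\ge(1-C\delta)\sqrt{|S||B|}$. This forces $|B|=(1+O(\delta))|S|$, and hence $|S\triangle B|\le C\delta|S|$. ∎
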